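\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dr}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ov}{\overline}
\newcommand{\bi}{\mathbf i}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
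\newcommand{\sr}{\mathsf r}
\newcommand{\fz}{\mathfrak z}

\title[Ensemble filters without localization]{Accuracy, stability and blow-up of ensemble filters without covariance localization for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ensemble Kalman filters correct unobserved variables through their covariance with the observed ones. For the two-dimensional Navier--Stokes equations in continuous time, Biswas and Branicki proved accuracy after removing this covariance, and asked whether such localization is necessary. We show that for the square-root filter the answer depends on the notion of accuracy. With no localization and a constant additive inflation, the filter has asymptotic mean square error $O(\sigma^2)$ and forgets its initial ensemble exponentially fast, outside an event of probability at most $\exp(-\sigma^{-1/5})$, where $\sigma$ is the noise amplitude. This holds for general finite-rank observations and large initial errors, under a mild condition on the initial spread. The exceptional event cannot be removed in general. If the mean velocity is not constrained to vanish, there are arbitrarily small perturbations of a modal observation operator for which the filter blows up in finite time with positive probability. This happens for every inflation and noise level, and from ensembles arbitrarily close to the truth. Finally, an adaptive scalar weight on the covariance restores global mean square accuracy, for both the square-root and the perturbed-observation filter.
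\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Data assimilation combines a dynamical model with incomplete and noisy measurements in order to track a trajectory whose initial state is unknown. For high-dimensional models, two standard methods are the \emph{Ensemble Kalman Filter} (EnKF) and the \emph{Ensemble Square-Root Kalman Filter} (EnSRKF). Both compute their gain from the empirical covariance of a small ensemble. Filters with a fixed gain, such as 3DVar and nudging, are well understood for the two-dimensional Navier--Stokes equations (NSE) \cite{AOT,BOT,BLSZ}. Ensemble filters differ from them in that the data act directly on unobserved variables, through the cross-covariance between observed and unobserved variables. This cross-covariance is also the obstacle to their analysis, since it adds a term without a sign to the energy balance.

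Two modifications of the covariance are common. \emph{Additive inflation} adds a multiple of the identity, and \emph{localization} discards selected correlations. Biswas and Branicki \cite[\S5.2]{BB} proved mean square accuracy of the continuous-time EnKF and EnSRKF for the partially observed NSE using both. Their localization projects the covariance onto the observed subspace, and so deletes the cross-covariance. They left open whether this is necessary, or whether a larger subspace would do \cite[\S3.4]{BB}.

\subsection{Main Contributions}
We study this question in the continuous-time setting of \cite{BB}. We prove (i) accuracy and stability, with high probability, of the EnSRKF with no localization, (ii) finite-time blow-up of the same filter, and (iii) global mean square accuracy of both filters when the covariance is multiplied by an adaptive scalar. Results (i) and (iii) allow correlated noise and non-orthogonal observation functionals, which are postponed in \cite{BB}.

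The closest earlier results without localization are in discrete time, and they keep the ensemble bounded by construction or by assumption. Sanz-Alonso and Waniorek \cite{SW} prove accuracy of a square-root filter for a class of systems that includes the NSE. Their algorithm projects every member onto the absorbing ball at each step, and their theorem requires at least six times as many members as observations. Takeda \cite{Ta} treats the EnKF for the Lorenz 96 model, assuming that all members remain in the absorbing ball. Result (i) needs neither device and allows as few as two members. Other accuracy results concern complete observations \cite{dWRS,KLS} or linear dynamics; for the latter see \cite{CSW} and its references. Tong, Majda and Kelly \cite{TMK} obtain boundedness, though not accuracy, from an adaptive inflation which monitors the cross-covariance. Result (iii) borrows their idea of monitoring that quantity.

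In the negative direction, Kelly, Majda and Tong \cite{KMT} constructed a dissipative map for which a discrete-time ensemble filter diverges. We know of no earlier proof of finite-time blow-up for a continuous-time ensemble Kalman filter with a dissipative model.

\section{Lay outline of main results}

Let $\sigma$ be the amplitude of the observation noise and $\mu=\lambda\sigma^2$ the additive inflation. We assume the same spatial resolution of the observations as \cite{BB}, and it does not depend on the initial ensemble.

Theorem \ref{thm:main} concerns the EnSRKF with its full covariance. We take $\lambda$ large in terms of the initial ensemble, and then $\sigma$ small. Outside an event of probability $\exp(-\sigma^{-1/5})$, the filter exists for all time and its asymptotic mean square error is $O(\sigma^2)$, as for the localized filter. It also converges exponentially to the 3DVar filter driven by the same data. In particular, two runs with different initial ensembles converge to each other.

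One would like to remove the exceptional event, which would give the theorem of \cite{BB} with the localization simply deleted. Theorem \ref{thm:blow} shows that this statement is false when the phase space contains the constant velocity fields. In that example the localized filter is accurate, but enlarging the localization space by two dimensions produces blow-up. For the unlocalized filter in the regime of Theorem \ref{thm:main},
\[
0<\Pb(\text{blow-up})\le \exp(-\sigma^{-1/5}).
\]
Theorem \ref{thm:weight} shows that blow-up can be prevented without changing the correlation structure.

Three cases remain open. We do not treat the unlocalized EnKF with a constant weight. Theorem \ref{thm:main} does not cover a spread of order one that is invisible to the observations. Our counterexample uses ensemble members with nonzero mean velocity, whereas \cite{BB} normalizes the mean to zero; the positive results hold with or without this normalization.

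\section{Mathematical Preliminaries}

\subsection{Observation operators}
We work on the torus $(\R/2\pi\ell\mathbb Z)\times(\R/2\pi\mathbb Z)$ with normalized Lebesgue measure. Let $H$ be the space of divergence-free $L^2$ fields, either with zero mean or with arbitrary mean, and let $|\cdot|$ be its norm. Put $V=H\cap H^1$ and $X=H\cap L^4$, with norms
\[
\|v\|^2=|\nabla v|^2+\varkappa|v|^2,\qquad \|v\|_X=\|v\|_{L^4}.
\]
Here $\varkappa=0$ in the zero-mean case and $\varkappa=\frac14$ otherwise. For an operator, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|_{\rm op}$ is the operator norm.

The observation operator is $\co v=((v,\psi_1),\dots,(v,\psi_N))$, with linearly independent $\psi_i\in X$. Let $P$ be the orthogonal projection onto their span and $n=\Tr(\co^*\co)$. We say that $\co$ has \emph{resolution} $h$ if
\begin{equation}\label{res}
|v-Pv|\le h\|v\|\qquad (v\in V).
\end{equation}
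Modal and volume-element observations are included, since the Leray projection is bounded on $L^4$. The data are the increments $\co u\,\dr t+\sigma\,\dr W$, where $u$ is the truth and $W$ is a standard Wiener process in $\R^N$. Noise with covariance $\sigma^2\Gamma_0$, $\Gamma_0>0$, reduces to this case on replacing $\co$ by $\Gamma_0^{-1/2}\co$, which does not change $P$.

\subsection{Filter equations in continuous time}
Let $m^1,\dots,m^K$ be the ensemble, with deterministic initial values, and let a bar denote the average over $k$. Put
\[
s^k=m^k-\bar m,\quad e^k=m^k-u,\quad C=\ov{s^k\otimes s^k},\quad \cE=\ov{|e^k|^2},\quad \cE_V=\ov{\|e^k\|^2}.
\]
Given a weight $\theta\in[0,1]$ and an orthogonal projection $\Pi$ with $\Pi P=P$, the gain is
\begin{equation}\label{gain}
G=\sigma^{-2}(\theta\,\Pi C\Pi+\mu I)\co^*,\qquad \mu=\lambda\sigma^2 .
\end{equation}
The choice in \cite{BB} is $\Pi=P=\co^*\co$ and $\theta=\frac14$. No localization means $\Pi=I$. If $F$ is the model vector field, the two filters of \cite{BB} are
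\begin{equation}\label{filter}
\dr m^k=F(m^k)\,\dr t-G\co\big(\bar e+\tfrac{\iota}{2}s^k\big)\dr t+\sigma G\big(\dr W+(\iota-1)\,\dr W^k\big),
\end{equation}
with $\iota=1$ for the EnSRKF and $\iota=2$ for the EnKF. The $W^k$ are independent copies of $W$.

The feedback terms are locally Lipschitz on $H^K$. After truncating them, the standard theory of the stochastic NSE \cite{CM} gives a unique solution in $C([0,t_\infty);H^K)\cap L^2_{\rm loc}([0,t_\infty);V^K)$. If $t_\infty<\infty$, then $\cE$ is unbounded as $t\uparrow t_\infty$, and we say that the filter \emph{blows up}. For data in $X^K$, the usual fixed-point argument based on \eqref{heat} below shows that the paths are continuous in $X^K$ as long as they stay bounded there.

We use repeatedly that a continuous local martingale with $\cM_0=0$ satisfies
\begin{equation}\label{expmart}
\Pb\Big(\sup_t\big(\cM_t-\tfrac\delta2\langle\cM\rangle_t\big)\ge x\Big)\le e^{-\delta x}\qquad(\delta,x>0).
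\end{equation}

\section{Dynamics}

Let $F(v)=-\nu Av-B(v,v)+f$, where $A$ is the Stokes operator, $B(v,w)$ is the Leray projection of $(v\cdot\nabla)w$, and $f\in H$ has zero mean. The truth solves $\dot u=F(u)$ with $u(0)\in V$, so $M=\sup_t\|u(t)\|$ is finite. Ladyzhenskaya's inequality $\|v\|_X^2\le c_L|v|\|v\|$ and the identity $(B(v,w),v)=-(B(v,v),w)$ give
\begin{equation}\label{mono}
2(F(w+v)-F(w),v)\le-\nu\|v\|^2+\mathfrak b(w)|v|^2,\qquad
\mathfrak b(w)=\min\Big\{2\nu\varkappa+\tfrac{c_L^2}{\nu}\|w\|^2,\ c(1+\|w\|_X^4)\Big\}.
\end{equation}
The semigroup $e^{-\nu tA}$ is a contraction on $X$. Since $H^{1/2}\subset L^4$, for $0<t\le1$ we also have
\begin{equation}\label{heat}
\|e^{-\nu tA}v\|_X\le ct^{-3/4}\|v\|_{V'},\qquad \|B(v,w)\|_{V'}\le\|v\|_X\|w\|_X .
\end{equation}

Put $\beta=2\nu\varkappa+c_L^2M^2/\nu$. Our assumption on the observations is
\begin{equation}\label{rich}
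4\gamma:=\nu h^{-2}-\beta>0 .
\end{equation}
In the zero-mean case this reads $hc_LM<\nu$, which is the resolution needed in \cite{BB}. Let $\kappa=\gamma h^2$, and choose $\lambda_0$ with $\lambda_0|\co v|^2\ge2\nu h^{-2}|Pv|^2$ for all $v$. By \eqref{res}, $|v|^2\le|Pv|^2+h^2\|v\|^2$. Hence, for $\lambda\ge\lambda_0$ and a suitable constant $c_0$,
\begin{equation}\label{coer}
\nu\|v\|^2+\tfrac\lambda2|\co v|^2\ge\kappa\|v\|^2+(\beta+3\gamma)|v|^2,\qquad
\mathfrak b(u+v)\le\beta+\tfrac\gamma2+c_0\|v\|^2 .
\end{equation}

The next lemma extends the trace cancellation of \cite{BB} to general $\co$ and $\Pi$.

\begin{lemma}[Energy balance]\label{lem:energy}
For $t<t_\infty$ there is a local martingale $\cM$ such that
\[
\dr\cE\le\Big[-\nu\cE_V+\beta\cE-2(G\co\bar e,\bar e)-\iota(1-2\theta)\lambda\,\ov{|\co s^k|^2}+\iota n\lambda\mu\Big]\dr t+\dr\cM .
\]
For $\iota=1$ we have $\dr\cM=2\sigma(\bar e,G\,\dr W)$.
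\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{mono}, the drift is at most
$-\nu\cE_V+\beta\cE-2(G\co\bar e,\bar e)-\iota(\Tr(G\co C)-\sigma^2|G|^2)$. Moreover,
\begin{align*}
\Tr(G\co C)&=\theta\sigma^{-2}|\Pi C\co^*|^2+\lambda\,\ov{|\co s^k|^2},\\
\sigma^2|G|^2&=\theta^2\sigma^{-2}|\Pi C\co^*|^2+2\theta\lambda\,\ov{|\co s^k|^2}+n\lambda\mu .
\end{align*}
The claim follows because $\theta^2\le\theta$.
\end{proof}

\section{Accuracy and Stability of Ensemble Filters without Localization}

\subsection{Accuracy and stability of EnSRKF and EnKF}
For $w\in\R^K$ put $s_w=\sum_kw_ks^k(0)$. We call the initial ensemble \emph{$(R,L)$-admissible} if
\begin{equation}\label{adm}
\max_k\|m^k(0)\|_X\le R,\qquad \|s_w\|_X\le L\big(|\co s_w|+\sqrt\mu\,|w|\big)\quad\text{for all }w\in\R^K .
\end{equation}

\begin{theorem}[Accuracy and stability of EnSRKF]\label{thm:main}
Assume \eqref{rich}. Let $\Pi=I$, and fix $\theta\in(0,1]$, $K\ge2$ and $R,L\ge1$. There is $\lambda_*$ such that for each $\lambda\ge\lambda_*$ there are $\sigma_*,c_*>0$ with the following property. If $\sigma\le\sigma_*$ and the initial ensemble is $(R,L)$-admissible, then the EnSRKF is global on an event $\Omega_0$ with
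\[
\Pb(\Omega_0)\ge1-\exp(-\sigma^{-1/5}),
\]
and the following hold.
\begin{itemize}[leftmargin=.9cm]
\item[(a)] On $\Omega_0$, $\Tr C(t)\le c_*\sigma^2e^{-\gamma t}$ for $t\ge1/\lambda$.
\item[(b)] For $t\ge1/\lambda$,
\[
\E\big[\mathbf 1_{\Omega_0}\cE(t)\big]\le c_*e^{-\gamma t}+\frac{n\mu^2}{3\gamma\sigma^2}=c_*e^{-\gamma t}+\frac{n\lambda^2}{3\gamma}\,\sigma^2 .
\]
\item[(c)] Let $v$ solve the 3DVar equation $\dr v=F(v)\dr t-\lambda\co^*(\co(v-u)\dr t-\sigma\dr W)$, with any $v(0)\in H$. Then $\max_k|m^k(t)-v(t)|^2=O(e^{-\gamma t})$ almost surely on $\Omega_0$.
\end{itemize}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}[leftmargin=.9cm]
\item[(i)] Condition \eqref{adm} holds with $L$ independent of $\sigma$ for every fixed ensemble such that $\co$ is injective on the span of the $s^k(0)$. If $K\le N+1$, this is almost surely the case for independent samples from a nondegenerate Gaussian law on $X$. For arbitrary $K$, \eqref{adm} holds whenever the initial spread is $O(\sqrt\mu)$. The user can always arrange this by shrinking the initial ensemble towards its mean.
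\item[(ii)] The condition prevents the filter from regressing a large unobserved anomaly on a nearly invisible observed one. That would cause a transient like the peaking of high-gain feedback \cite{SK}.
\item[(iii)] By (c), two runs with the same data and the same $\lambda$ converge to each other exponentially on the intersection of their good events.
\end{itemize}
\end{remark}

The second result is elementary, but it is global and covers both filters.

\begin{theorem}[Accuracy with a scalar weight]\label{thm:weight}
Assume \eqref{rich} and $\lambda\ge\lambda_0$. Let $\Pi$, $K$, $\sigma$ and the initial ensemble in $H^K$ be arbitrary, and let
\begin{equation}\label{theta}
\theta=\min\Big\{\frac14,\ \frac{\sigma^2\sqrt{\gamma\lambda}}{\|(I-\co^*\co)\Pi C\co^*\|_{\rm op}}\Big\}.
\end{equation}
Then the EnSRKF and the EnKF are almost surely global, and
\[
\E\,\cE(t)\le e^{-2\gamma t}\cE(0)+\frac{\iota n\mu^2}{2\gamma\sigma^2},\qquad
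\kappa\,\E\int_0^t\cE_V\le\cE(0)+\frac{\iota n\mu^2}{\sigma^2}\,t .
\]
\end{theorem}

If $\Pi=P=\co^*\co$, then $\theta=\frac14$. In that case we recover the accuracy theorems of \cite{BB} up to numerical constants, without their upper bound on $\mu$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:weight}]
The weight is a locally Lipschitz function of the ensemble. Write
\[
\Pi C\co^*=\co^*(\co C\co^*)+(I-\co^*\co)\Pi C\co^* .
\]
Since $\co C\co^*\ge0$, \eqref{theta} gives
\[
-2(G\co\bar e,\bar e)\le-2\lambda|\co\bar e|^2+2\sqrt{\gamma\lambda}\,|\co\bar e||\bar e|\le-\lambda|\co\bar e|^2+\gamma|\bar e|^2 .
\]
Also $\iota(1-2\theta)\ge\frac12$. Lemma \ref{lem:energy} and \eqref{coer} therefore yield
$\dr\cE\le[-\kappa\cE_V-2\gamma\cE+\iota n\lambda\mu]\dr t+\dr\cM$.
Stopping when $\cE$ reaches a large level excludes blow-up. Fatou's lemma then gives both bounds.
\end{proof}

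We turn to Theorem \ref{thm:main}. Let $S:\R^K\to H$ have columns $\sqrt{\theta/K}\,s^k$, and put $Y=\co S$. Then $SS^*=\theta C$ and $G=\sigma^{-2}SY^*+\lambda\co^*$. The operator $S$ solves
\begin{equation}\label{S}
\dot S=\cN-\tfrac\lambda2\co^*Y-\tfrac1{2\sigma^2}SY^*Y,\qquad \cN=-\nu AS+\cB,
\end{equation}
where $\cN$ has columns $\sqrt{\theta/K}\,(F(m^k)-\ov{F(m^k)})$. We write $\|S\|$ for the Hilbert--Schmidt norm into $V$, and $\|S\|_X$, $\|\cB\|_{V'}$ for operator norms. Since $B(m^k,m^k)-B(\bar m,\bar m)=B(m^k,s^k)+B(s^k,\bar m)$,
\begin{equation}\label{Bbd}
\|\cB\|_{V'}\le c\max_k\|m^k\|_X\,\|S\|_X .
\end{equation}
Constants denoted by $c$ may depend on the model, $\co$, $\theta$, $K$, $R$ and $L$. Dependence on $\lambda$, or on the parameter $T$ below, is shown by a subscript. No constant depends on $\sigma$.

The first step is that the spread collapses to the inflation level before the error can grow.

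\begin{lemma}[Initial layer]\label{lem:layer}
For each $T\ge1$ there are $c_T$ and $\lambda_T$ with the following property. Let $\lambda\ge\lambda_T$, and let $\sigma$ be small in terms of $\lambda$ and $T$. Outside an event of probability $\frac14\exp(-\sigma^{-1/5})$, the solution exists on $[0,T/\lambda]$ and
\[
\max_k\|m^k(t)\|_X\le t^{-1/12}\quad(0<t\le T/\lambda),\qquad \cE(T/\lambda)\le c_T,\qquad |S(T/\lambda)|^2\le c_T\mu .
\]
\end{lemma}

The proof is in Appendix \ref{app:layer}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The effect of the cross-covariance is measured by
\[
g=\frac{|SY^*|^2}{\sigma^2\mu},\qquad\text{because}\qquad -2(G\co\bar e,\bar e)\le-\lambda|\co\bar e|^2+g|\bar e|^2 .
\]
Lemma \ref{lem:energy} and \eqref{coer} give
\begin{equation}\label{E}
\dr\cE\le\big[-\kappa\cE_V+(g-3\gamma)\cE+2\lambda|Y|^2+n\lambda\mu\big]\dr t+\dr\cM .
\end{equation}
Since $\ov{s^k}=0$, we may apply \eqref{mono} with $w=\bar m$ in \eqref{S}. This gives
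\begin{equation}\label{Sen}
\tfrac{\dr}{\dr t}|S|^2+\nu\|S\|^2+\lambda|Y|^2+\mu g\le\mathfrak b(\bar m)|S|^2 .
\end{equation}
We shall bound $\int g$ independently of $\lambda$.

Put $t_1=1/\lambda$, and let $L_1\ge1$ be at least the constant of Lemma \ref{lem:layer} for $T=1$. Let $\Omega_1$ be the event that $t_\infty>t_1$, $\cE(t_1)\le L_1$ and $|S(t_1)|^2\le L_1\mu$. Set
\[
R_1=e^{2L_1+1}(L_1+1),\qquad L_2=2L_1e^{c_0R_1/\kappa},\qquad \Phi(t)=\int_{t_1}^tg .
\]
On $\Omega_1$, let $\tau$ be the first time after $t_1$ at which $\Phi=2L_1+1$, or $|S|^2=L_2\mu e^{-\gamma(t-t_1)}$, or the filter blows up. We take $\Omega_0=\Omega_1\cap\{\tau=\infty\}$. Below we choose first $T\ge2$, then $\lambda$, then $\sigma$. We discard the exceptional events of Lemma \ref{lem:layer} for $1$ and for $T$.

\smallskip\noindent\emph{Step 1: the interval $[t_1,t_2]$, where $t_2=T/\lambda$.}
By the lemma, $\int_{t_1}^{t_2}\mathfrak b(\bar m)\le c(t_2+t_2^{2/3})\le\frac12$ for large $\lambda$. So \eqref{Sen} gives $|S|^2\le2L_1\mu$ on this interval, and $\int_{t_1}^{t_2}(\lambda|Y|^2+\mu g)\le2L_1\mu$. Hence $\Phi(t_2)\le2L_1$, and there is a random $t_3\in[t_1,t_2]$ with
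\begin{equation}\label{t3}
|Y(t_3)|^2\le2L_1\mu/(T-1).
\end{equation}

\noindent\emph{Step 2: the error.}
On $[t_1,\tau)$ we have $\|G\|_{\rm op}\le c_\lambda$ and $2\lambda|Y|^2+n\lambda\mu\le c_\lambda\sigma^2$. Multiply \eqref{E} by $e^{-\Phi}$. The resulting martingale has quadratic variation at most $c_\lambda\sigma^2\int e^{-\Phi}\cE$. By \eqref{expmart}, it stays below $1+3\gamma\int e^{-\Phi}\cE$ outside an event of probability $\exp(-6\gamma/(c_\lambda\sigma^2))$, which we also discard. Then
\begin{equation}\label{Ebd}
\cE(t)+\kappa\int_{t_1}^t\cE_V\le R_1+c_\lambda\sigma^2(t-t_1),\qquad t_1\le t<\tau .
\end{equation}
In particular, $\tau$ is not a blow-up time.

\smallskip\noindent\emph{Step 3: the spread.}
By \eqref{Sen} and \eqref{coer},
\[
\tfrac{\dr}{\dr t}|S|^2+\kappa\|S\|^2\le\big(c_0\cE_V-\tfrac52\gamma\big)|S|^2 .
\]
For small $\sigma$, \eqref{Ebd} now gives
\begin{equation}\label{Sbd}
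|S(t)|^2\le\tfrac12L_2\mu e^{-2\gamma(t-t_1)},\qquad t_1\le t<\tau .
\end{equation}
So the second stopping condition is never met, and $\tau>t_2$ by Step 1. Summing over unit time intervals, \eqref{Ebd} and \eqref{Sbd} give $\int_{t_1}^\tau(1+\cE)(1+\cE_V)|S|^2\le c\mu$. Hence $\int_{t_1}^\tau\|S\|^2\le c\mu$. By \eqref{Bbd} and Ladyzhenskaya's inequality, $\|\cN\|_{V'}^2\le c\|S\|^2+c(1+\cE\cE_V)|S|^2$. Therefore
\begin{equation}\label{Nbd}
\int_{t_1}^\tau\big(\|S\|^2+\|\cN\|_{V'}^2\big)\le c\mu .
\end{equation}

\noindent\emph{Step 4: the observed spread.}
The identity \eqref{Sen} only gives $\lambda\int|Y|^2=O(\mu)$, and we need $o(\mu)$. Let $E_\lambda$ be the projection onto the eigenfunctions of $A$ with eigenvalue at most $\lambda$. By dominated convergence in Fourier space,
\[
\omega(\lambda):=\sum_i\Big(\lambda^{-1}\|E_\lambda\psi_i\|^2+\lambda\|\psi_i-E_\lambda\psi_i\|_{V'}^2+|\psi_i-E_\lambda\psi_i|^2\Big)\longrightarrow0\qquad(\lambda\to\infty).
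\]
The matrix $\tilde Y=\co E_\lambda S$ solves
\[
\tfrac{\dr}{\dr t}\tilde Y=\co E_\lambda\cN-\tfrac\lambda2\co E_\lambda\co^*Y-\tfrac1{2\sigma^2}\tilde YY^*Y .
\]
The last term decreases $|\tilde Y|$. Also $\co E_\lambda\co^*\to\co\co^*>0$, and $\lambda|Y-\tilde Y|^2\le\omega(\lambda)\|S\|^2$. For large $\lambda$, Young's inequality thus gives
\[
\tfrac{\dr}{\dr t}|\tilde Y|^2+c^{-1}\lambda|Y|^2\le c\,\omega(\lambda)\big(\|\cN\|_{V'}^2+\|S\|^2\big).
\]
We integrate from $t_3$, using \eqref{t3}, \eqref{Nbd} and $|Y-\tilde Y|^2\le\omega(\lambda)|S|^2$. Since $g\le L_2\lambda|Y|^2/\mu$, we obtain
\[
\int_{t_3}^\tau g\le c\Big(\frac1{T-1}+\omega(\lambda)\Big).
\]
Choose $T$, and then $\lambda_*$, so that the right side is at most $\frac12$. Then $\Phi\le2L_1+\frac12$ on $[t_1,\tau)$, and so $\tau=\infty$. For small $\sigma$, the discarded events have total probability at most $\exp(-\sigma^{-1/5})$. This proves the bound on $\Pb(\Omega_0)$, and (a).

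\smallskip\noindent\emph{Step 5: accuracy.}
On $[t_1,\tau)$ we have $|Y|^2\le c_\lambda e^{-\gamma t}$ and $g\le g_*(t):=c_\lambda e^{-2\gamma t}$. Multiply \eqref{E} by the deterministic factor $\exp(3\gamma t-\int_{t_1}^tg_*)$, stop at $\tau$, and take expectations on $\Omega_1$. Since $\exp\int_{t'}^tg_*\le1+c_\lambda e^{-2\gamma t'}$, this gives
\[
\E\big[\mathbf 1_{\Omega_1\cap\{t<\tau\}}\cE(t)\big]\le c_\lambda e^{-\gamma t}+\frac{n\lambda\mu}{3\gamma},
\]
which implies (b).

\smallskip\noindent\emph{Step 6: stability.}
The 3DVar equation is \eqref{filter} with $S=0$. So \eqref{E} and \eqref{expmart} show that, almost surely,
\[
|v-u|^2+\kappa\int_0^t\|v-u\|^2\le\Xi+n\lambda\mu t\qquad(t\ge0)
\]
for a finite random variable $\Xi$. The differences $d^k=m^k-v$ solve
\[
\dr d^k=\big[F(m^k)-F(v)-G\co(\bar d+\tfrac12s^k)\big]\dr t-\sigma^{-2}SY^*\big(\co(v-u)\dr t-\sigma\dr W\big).
\]
In the equation for $\mathcal D=\ov{|d^k|^2}$, the It\^o correction $\sigma^{-2}|SY^*|^2$ is again absorbed by $\Tr(G\co C)$. Using \eqref{coer} and $\sigma^{-4}|SY^*|^2=\lambda g$, we get
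\[
\dr\mathcal D\le\big[(c_0\|v-u\|^2+g-2\gamma)\mathcal D+c\lambda g|v-u|^2\big]\dr t+\dr\cM' .
\]
Put $\Psi(t)=\int_{t_1}^t(\frac32\gamma-c_0\|v-u\|^2-g)$. On $[t_1,\tau)$,
\[
\dr(e^\Psi\mathcal D)\le c_\lambda e^{-\gamma t/2}|v-u|^2\dr t+e^\Psi\dr\cM' .
\]
The drift on the right is almost surely integrable on $[t_1,\infty)$, and $e^\Psi\mathcal D\ge0$. So the martingale part is bounded below. A continuous local martingale is almost surely bounded on the paths where it is bounded below. Hence $e^\Psi\mathcal D$ is bounded. For small $\sigma$ we have $\Psi(t)\ge\gamma t-O(1)$ on $\Omega_0$, and (c) follows.
\end{proof}

\section{Blow-up of EnSRKF without Localization}

\subsection{The example}
In this section $H$ contains the constant fields. Fix $J\ge1$, and let $\cV$ be the space of fields
\[
\Big(\xi_0+\sqrt2\sum_{j=1}^J(y_j\cos jx_2+z_j\sin jx_2),\ \xi\Big).
\]
The coordinates $\xi_0,\xi,y_j,z_j$ are orthonormal, and we write $\bi_{\xi_0},\bi_\xi,\dots$ for the unit vectors. With $\zeta_j=y_j+iz_j$, the unforced NSE on $\cV$ read
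\[
\dot\xi=\dot\xi_0=0,\qquad \dot\zeta_j=(ij\xi-\nu j^2)\zeta_j .
\]
For $\epsilon,\Delta\in(0,1)$ we observe the $N=2J$ orthonormal functionals
\begin{equation}\label{obs}
\psi_1=\sqrt{1-\epsilon^2}\,\bi_\xi-\epsilon\,\bi_{y_J},\qquad
\psi_2=\sqrt{1-\Delta\epsilon^2}\,\bi_{\xi_0}+\epsilon\sqrt\Delta\,\bi_{z_J},\qquad
\bi_{y_j},\ \bi_{z_j}\quad(j<J).
\end{equation}
Thus $\co^*\co=P$, and $P$ tends to a modal projection as $\epsilon\to0$. By the Cauchy--Schwarz inequality, \eqref{res} holds with $h^2=4\epsilon^2+\max\{J^{-2},\ell^2\}$. On the square torus, \eqref{rich} therefore holds when $\epsilon<\frac12$ and $M$ is small. On thin tori, $h$ can be made arbitrarily small.

Fix numbers $\varpi_1,\dots,\varpi_K$ which take exactly two values, with $\ov{\varpi_k}=0$ and $\ov{\varpi_k^2}=1$.

\begin{theorem}[Blow-up of EnSRKF]\label{thm:blow}
There is $\Delta\in(0,1)$ such that the following holds for all $J\ge1$, $K\ge2$, $\epsilon\in(0,1)$, $\theta\in(0,1]$ and $\nu,\mu,\sigma>0$. Let $f,u(0)\in\cV$ have zero mean, and let $\co$ be given by \eqref{obs}. Let the range of $\Pi$ contain $\cV$; for example, $\Pi=I$.
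\begin{itemize}[leftmargin=.9cm]
\item[(a)] For each $\delta>0$ there is an initial ensemble in $\cV$ for which the EnSRKF blows up before time $\delta$ with probability at least $1-\delta$.
\item[(b)] For all sufficiently small $\delta>0$, the EnSRKF started from $m^k(0)=u(0)+\delta\varpi_k\bi_\xi$ blows up with positive probability.
\end{itemize}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}[leftmargin=.9cm]
\item[(i)] We have $\dim\cV=N+2$. With $\Pi=P$, $\theta=\frac14$ and $\lambda\ge\lambda_0$, the filter is accurate under \eqref{rich} by Theorem \ref{thm:weight}. So two extra dimensions in the localization space destroy even global existence.
\item[(ii)] The ensembles in (b) satisfy \eqref{adm} with $R$ and $L$ independent of $\lambda$ and $\sigma$. So the exceptional event in Theorem \ref{thm:main} can have positive probability.
\item[(iii)] For fixed $\lambda$, the proof of (a) is uniform in $\sigma\le1$. So $\lambda_*$ in Theorem \ref{thm:main} must depend on the initial ensemble.
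\end{itemize}
\end{remark}

\subsection{The system at large amplitude}
Put $\sigma'=\sigma/\sqrt\theta$. Since $\varpi_k^2=1+\ov{\varpi^3}\varpi_k$, ensembles of the form $m^k=m+\sigma'\varpi_ks$ with $m,s\in\cV$ are preserved by the EnSRKF. For them $G=(s\otimes s+\lambda I)\co^*$, and
\begin{equation}\label{ms}
\begin{aligned}
\dr m&=\big[F(m)-\sigma'^2B(s,s)\big]\dr t+G\big(\sigma\dr W-\co(m-u)\dr t\big),\\
\dot s&=-\nu As-B(m,s)-B(s,m)-\sigma'\ov{\varpi^3}B(s,s)-\tfrac12G\co s .
\end{aligned}
\end{equation}
Let $(\xi_0,\xi,\zeta_j)$ be the coordinates of $m$ and $(\alpha_0,\alpha,\eta_j)$ those of $s$. Write $\zeta_J=y+iz$ and $\eta_J=p+iq$. We assign the degrees
\[
\deg\xi=\deg\xi_0=1,\qquad\deg\zeta_j=2,\qquad\deg\alpha=\deg\alpha_0=-\tfrac12,\qquad\deg\eta_j=\tfrac12 .
\]
Consider the equation in \eqref{ms} for a coordinate of degree $D$. Its drift consists of monomials of degree $D+1$, and of monomials of degree at most $D$ with bounded coefficients. Its noise coefficients have degree at most $D$.

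To normalize the terms of degree $D+1$, multiply all coordinates of $m$ by $J\lambda\sqrt{1-\epsilon^2}$. Then multiply $(\zeta_J,\eta_J)$ by $\epsilon$, divide $(\xi,\alpha)$ by $\lambda\sqrt{1-\epsilon^2}$, and divide $(\xi_0,\alpha_0)$ by $\lambda\sqrt{\Delta(1-\Delta\epsilon^2)}$. These terms now form the \emph{leading system}
\begin{equation}\label{lead}
\begin{aligned}
\dot\xi&=y-b\alpha,&\dot\xi_0&=-z-b\alpha_0,&\dot\zeta_j&=i\tfrac jJ\xi\zeta_j-b\eta_j,\\
\dot\alpha&=\tfrac12p-a\alpha,&\dot\alpha_0&=-\tfrac12q-a\alpha_0,&\dot\eta_j&=i\tfrac jJ(\xi\eta_j+\alpha\zeta_j)-a\eta_j,
\end{aligned}
\end{equation}
where
\[
2a=p^2+\Delta q^2+\sum_{j<J}|\eta_j|^2,\qquad b=py+\Delta qz+\sum_{j<J}\operatorname{Re}(\bar\eta_j\zeta_j).
\]
The \emph{free system} is \eqref{lead} with its first row replaced by $\dot\xi=\dot\xi_0=0$ and $\dot\zeta_j=i\frac jJ\xi\zeta_j$. It is the leading part of \eqref{ms} when the innovation $\sigma\dr W-\co(m-u)\dr t$ vanishes.

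\begin{proposition}[Stable self-similar blow-up]\label{prop:profile}
Let $\Delta>0$ be sufficiently small. On an open set invariant under the weighted dilations there are smooth coordinates $(\rho,\Theta)$, with $\rho>0$ of degree $1$ and $\Theta$ of degree $0$, in which \eqref{lead} reads
\[
\dot\rho=\rho^2\Gamma(\Theta),\qquad\dot\Theta=\rho\,\mathcal F(\Theta).
\]
The field $\mathcal F$ has two linearly stable equilibria $\Theta_\pm$, and $\Gamma(\Theta_\pm)>0$.

Moreover, there is an open arc $\mathcal I$ of angles with the following property. Start the free system with $\alpha>0$, $\zeta_J\ne0$, $\arg\zeta_J\in\mathcal I$, and all other coordinates zero. Then at some finite time $\Theta$ lies in the basin of attraction, under $\mathcal F$, of $\Theta_+$ or $\Theta_-$.
\end{proposition}

The proof is in Appendix \ref{app:profile}.

\subsection{Proof of Theorem \ref{thm:blow}}
(a) Let $\Theta_*$ be either of $\Theta_\pm$. Choose a positive definite quadratic form $\cQ$ in $\Theta-\Theta_*$ and $q_0>0$ such that $\nabla\cQ\cdot\mathcal F\le0$ and $\Gamma\ge\Gamma_0>0$ on $\{\cQ\le2q_0\}$. Start \eqref{ms} with $\cQ<q_0$ and $\rho=\rho_0$ large. Stop if $\cQ=2q_0$ or $\rho=\rho_0/2$.

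Differentiating a homogeneous function in a coordinate of degree $D$ lowers its degree by $D$. So It\^o's formula and the degree count give, up to the stopping time,
\[
\dr\cQ\le O(1)\,\dr t+O(1)\,\dr W,\qquad
\dr(1/\rho)\le\big(-\Gamma_0+O(1/\rho_0)\big)\dr t+O(1/\rho_0)\,\dr W .
\]
Put $t_0=4/(\Gamma_0\rho_0)$. By Doob's inequality, with probability $1-O(t_0)$ the two martingale parts stay below $q_0/2$ and $1/(2\rho_0)$, respectively, up to time $t_0$. On this event, for large $\rho_0$, we have
\[
\cQ<2q_0,\qquad 0<\frac1\rho\le\frac3{2\rho_0}-\frac{\Gamma_0t}2
\]
for as long as the solution exists and $t\le t_0$. So neither stopping condition occurs. The last bound is negative at $t=t_0$, and hence the solution blows up before $t_0$. Letting $\rho_0\to\infty$ proves (a). The argument is uniform in the starting time.

\smallskip
(b) The noise coefficient in \eqref{ms} depends only on $s$, which has finite variation. So the It\^o and Stratonovich forms agree. By the support theorem \cite{SV}, every path obtained by replacing $\dot W$ with a piecewise continuous control is followed, to any prescribed accuracy on a compact time interval, with positive probability. By (a) and the Markov property, it suffices to steer \eqref{ms} into $\{\cQ<q_0\}$ with $\rho$ large.

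Initially $m=u(0)$ and $s=\Lambda^{-1/2}\bi_\xi$, where $\Lambda=(\sigma'/\delta)^2\to\infty$. We use three stages.

In the first stage we use the unnormalized coordinates. Take the innovation along the first coordinate of $\R^N$, so that
\[
\dot m=F(m)-\sigma'^2B(s,s)+\mathfrak u(t)\big(\lambda\psi_1+(s,\psi_1)s\big).
\]
Choose $\mathfrak u$ so that $\xi(t)=\Lambda^2\hat\xi(\Lambda^2t)$, where $\hat\xi$ is a fixed smooth function with compact support in $(0,\infty)$. Pass to the variables $\hat m=\Lambda^{-2}m$, $\hat s=\Lambda^{1/2}s$ and the time $\Lambda^2t$. As $\Lambda\to\infty$, the equations converge to a linear system in which $\hat\alpha=1$, $\hat\alpha_0=0$, $\hat\zeta_j=0$ for $j<J$, and
\[
\hat\zeta_J'=iJ\hat\xi\hat\zeta_J-\epsilon(1-\epsilon^2)^{-1/2}\hat\xi',\qquad\hat\zeta_J(0)=0 .
\]
If $\hat\xi$ approximates the indicator function of an interval of length $\pi/J$, the final value of $\hat\zeta_J$ is nonzero. Appending a long, low bump to $\hat\xi$ rotates this value by any prescribed angle, with arbitrarily small error. So we can fix $\hat\xi$ such that the final value $\hat\zeta$ is nonzero and has its argument in $\mathcal I$. At the end of the stage, $\xi=0$ and
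\[
\zeta_J=\Lambda^2(\hat\zeta+o(1)),\quad\zeta_j=o(\Lambda^2)\ \ (j<J),\quad\alpha=\Lambda^{-1/2}(1+o(1)),\quad\alpha_0=o(\Lambda^{-1/2}),\quad\eta_j=O(\Lambda^{-1/2}).
\]
Also $\xi_0=o(\Lambda)$, because $\dot\xi_0=\mathfrak u\,(s,\psi_1)\alpha_0$ and $\int|\mathfrak u|=O(\Lambda^2)$.

Now divide each coordinate of degree $D$ by $\Lambda^D$, and use the time $\Lambda t$. As $\Lambda\to\infty$, the state converges to a starting point of the kind described in Proposition \ref{prop:profile}. In the second stage we take zero innovation. The rescaled equations converge to the free system, so after a fixed rescaled time $\Theta$ is close to a point in the basin of $\Theta_+$ or $\Theta_-$. In the third stage we take $\dot W=0$. The rescaled equations converge to \eqref{lead}, so after a further fixed time $\cQ<q_0$. At that time $\rho$ is comparable to $\Lambda$, which completes the proof. \qed

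\appendix
\section{Proof of Lemma \ref{lem:layer}}\label{app:layer}

We take $\lambda\ge T$ large, and $\sigma$ so small that $\lambda\sigma^{7/8}\le1$. We work for $t\le T/\lambda$, up to the first time at which $\max_k\|m^k\|_X=t^{-1/12}$. Put
\[
\varrho(t)=\frac{\sigma}{\sqrt{t+\sigma^2}},\qquad\text{so that}\qquad\sqrt\mu\le\sqrt{T+1}\,\varrho(t),\qquad\frac{\varrho(t')}{\varrho(t)}\le\sqrt{\frac t{t'}}\quad(t'\le t).
\]

\noindent\emph{Collapse of the spread.}
Let the $K\times K$ matrix $U(t,t')$ solve $\partial_tU=-\frac1{2\sigma^2}UY^*Y$ with $U(t',t')=I$. It is a contraction. It acts on the right of $S$, while $A$ acts on the left. So \eqref{S} gives
\[
S(t)=e^{-\nu tA}S(0)U(t,0)+\cR(t),\qquad
\cR(t)=\int_0^te^{-\nu(t-t')A}\big(\cB-\tfrac\lambda2\co^*Y\big)(t')\,U(t,t')\,\dr t' .
\]
Let $Z(t)=\co S(0)U(t,0)$ and $\mathfrak s=\|Z\|_{\rm op}$. By \eqref{adm}, $\|S(0)U(t,0)\|_X\le L(\mathfrak s+\sqrt\mu)$. Since $\co$ has finite rank, $\|\co(e^{-\nu tA}-I)\|_{\rm op}\to0$ as $t\to0$. Hence, for large $\lambda$,
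\begin{equation}\label{YZ}
\|S\|_X\le L(\mathfrak s+\sqrt\mu)+\|\cR\|_X,\qquad
\|Y-Z\|_{\rm op}\le\tfrac14(\mathfrak s+\sqrt\mu)+c\|\cR\|_X .
\end{equation}
We have $\frac{\dr}{\dr t}ZZ^*=-\sigma^{-2}ZY^*YZ^*$. A top unit eigenvector $\mathbf v$ of $ZZ^*$ satisfies $|YZ^*\mathbf v|\ge\mathfrak s(\mathfrak s-\|Y-Z\|_{\rm op})$. Therefore, for almost every $t$,
\[
\tfrac{\dr}{\dr t}\mathfrak s^2\le-\frac{\mathfrak s^4}{4\sigma^2}\qquad\text{whenever }\ \mathfrak s\ge\sqrt\mu+4c\|\cR\|_X .
\]
Let $\varphi(t)=\sup_{t'\le t}\|\cR(t')\|_X/\varrho(t')$. Note that $\frac{\dr}{\dr t}\varrho^{-2}=\sigma^{-2}$ and $\varrho(0)=1$. Comparison on $[0,t]$ gives
\[
\mathfrak s\le\max\big\{\mathfrak s(0),\,3,\,\sqrt{T+1}+4c\varphi(t)\big\}\,\varrho .
\]
By \eqref{YZ}, $\|S\|_X\le c_T(1+\varphi)\varrho$. On the other hand, \eqref{heat} and \eqref{Bbd} give
\[
\|\cR(t)\|_X\le c\int_0^t\big[(t-t')^{-3/4}t'^{-1/12}+\lambda\big]\|S(t')\|_X\,\dr t' .
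\]
Combining the last two bounds, and using $\lambda\sqrt t\le\sqrt{T\lambda}$, we find
\[
\varphi(t)\le c_Tt^{1/6}(1+\varphi(t))+c_T\int_0^t\sqrt{T\lambda/t'}\,(1+\varphi(t'))\,\dr t' .
\]
For large $\lambda$ we have $c_Tt^{1/6}\le\frac12$, and the kernel has integral at most $2T$. Gronwall's lemma gives $\varphi\le c_T$, and thus
\begin{equation}\label{collapse}
\|S(t)\|_X\le c_T\varrho(t).
\end{equation}

\noindent\emph{The mean.}
As in ensemble transform filters \cite{HKS}, we record the Kalman increments as weights on the columns of $S$. Define $b(t)\in\R^K$ and $r(t)\in X$ by
\[
\dr b=\sigma^{-2}Y^*\big(\tfrac12Yb-\co\bar e\big)\dr t+\sigma^{-1}Y^*\dr W,\qquad b(0)=0,\qquad r=\bar e-Sb .
\]
By \eqref{filter} and \eqref{S}, all terms containing $\sigma^{-2}$ cancel in the equation for $r$:
\begin{equation}\label{r}
\dr r=\Big[-\nu Ar+B(u,u)-\ov{B(m^k,m^k)}-\cB b-\lambda\co^*\co r-\tfrac\lambda2\co^*Yb\Big]\dr t+\lambda\sigma\co^*\dr W .
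\end{equation}
Since $\co\bar e=Yb+\co r$, It\^o's formula gives
\[
\dr|b|^2\le\sigma^{-2}\big[-\tfrac12|Yb|^2+2|\co r|^2+|Y|^2\big]\dr t+\dr\cM,\qquad\dr\langle\cM\rangle=4\sigma^{-2}|Yb|^2\dr t .
\]
Apply \eqref{expmart} with $\delta=\frac14$ and $x=\sigma^{-1/4}$. By \eqref{collapse}, $\sigma^{-2}\int_0^t|Y|^2\le c_T\log(1+\sigma^{-2})\le x$ for small $\sigma$. Put $r_*(t)=\sup_{t'\le t}\|r(t')\|_X$. Outside an event of probability $e^{-x/4}$, we get $|b|^2\le ct\sigma^{-2}r_*^2+2x$. Hence
\begin{equation}\label{Sb}
\|S\|_X|b|\le c_T\big(r_*+\sigma^{-1/8}\varrho\big),\qquad\text{where}\qquad
\sigma^{-1/8}\varrho\le\min\{t^{-1/16},\,\sigma^{7/8}t^{-1/2}\}.
\end{equation}

The stochastic convolution $\int_0^te^{-\nu(t-t')A}\co^*\dr W$ is a Gaussian element of $C([0,1];X)$ \cite{DZ}. By Fernique's theorem, its product with $\lambda\sigma$ has norm at most $1$ outside an event of probability $c\exp(-1/(c\lambda^2\sigma^2))$. For small $\sigma$, the two exceptional events have total probability at most $\frac14\exp(-\sigma^{-1/5})$.

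Now write \eqref{r} in mild form. Use the bound $t^{-1/16}$ from \eqref{Sb} in $\cB b$, and the bound $\sigma^{7/8}t^{-1/2}$ in $\lambda\co^*Yb$. This gives
\[
r_*(t)\le c_T+c_Tt^{1/6}r_*(t)+c_T\lambda\int_0^tr_* ,
\]
so $r_*\le c_T$ for large $\lambda$. By \eqref{collapse} and \eqref{Sb},
\[
\max_k\|m^k(t)\|_X\le c_Tt^{-1/16}\le\tfrac12t^{-1/12}
\]
once $\lambda$ is large. The stopping time is therefore not reached. At $t=T/\lambda$ we have $\varrho^2\le\mu$ and $\sigma^{-1/8}\varrho\le1$, which gives the remaining two bounds. \qed

\section{Proof of Proposition \ref{prop:profile}}\label{app:profile}

\noindent\emph{Coordinates.}
Where $\alpha,p>0$, define
\[
\omega-i\rho=\frac{\alpha\zeta_J}{\eta_J},\qquad d=\frac p{2\alpha},\qquad\sr=\frac qp,\qquad\chi=\frac{(1-\Delta)\sr}{1+\Delta\sr^2}.
\]
Where also $\rho>0$, put $(\sa,\sd,\sw,\sv)=(\frac12(p^2+\Delta q^2),d,\omega,\xi)/\rho$. Let $\Theta$ consist of $(\sa,\sd,\sw,\sv,\sr)$, together with $\xi_0$, $\alpha_0$ and $\zeta_j,\eta_j$ for $j<J$, each divided by $\rho$ to the power of its degree. These are coordinates, since $p,q,\alpha,\zeta_J,\xi$ can be recovered in turn. Homogeneity gives the stated form of the equations.

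On the invariant set where $\zeta_j=\eta_j=0$ for $j<J$, the system \eqref{lead} gives
\begin{gather*}
\dot\eta_J/\eta_J=\rho-a+i(\xi+\omega),\qquad\dot\alpha/\alpha=d-a,\qquad y=2d(\omega+\rho\sr),\qquad\alpha b=2a(\omega+\rho\chi),\\
\tfrac{\dr}{\dr t}(\omega-i\rho)=d(\omega-i\rho)-\alpha b-i(\omega-i\rho)^2 .
\end{gather*}
Thus $\Gamma=\sd-1+\sw^2$. With a prime denoting $\rho^{-1}\frac{\dr}{\dr t}$, we obtain
\begin{equation}\label{core}
\begin{aligned}
\sa'&=\sa\big(2-2\sa-2\chi(\sv+\sw)-\Gamma\big),&\sd'&=\sd\big(1-\sd-\sr(\sv+\sw)-\Gamma\big),\\
\sw'&=\sw(\sd-2\sa-2-\Gamma)-2\sa\chi,&\sv'&=2(\sd-\sa)\sw+2(\sd\sr-\sa\chi)-\Gamma\sv,\\
\sr'&=(1+\sr^2)(\sv+\sw).
\end{aligned}
\end{equation}
Denote this vector field by $\mathcal F_0$.

\smallskip\noindent\emph{A pitchfork bifurcation.}
The point $\Theta_0=(1,1,0,0,0)$ is an equilibrium for every $\Delta$. The linearization there is
\[
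\sa'=-2\sa-\sd,\quad\sd'=-2\sd,\qquad\sw'=-3\sw-2(1-\Delta)\sr,\quad\sv'=2\Delta\sr,\quad\sr'=\sv+\sw .
\]
The second block has characteristic polynomial $\fz^3+3\fz^2+(2-4\Delta)\fz-6\Delta$. At $\Delta=0$ its roots are $0,-1,-2$, and the left null vector is the $\sv$-direction. The zero root moves to $3\Delta+O(\Delta^2)$.

Substitution shows that \eqref{core} has the curve of equilibria $\Theta(w)$ given by
\[
\sa=1-\frac{w^2}4,\quad\sd=1-\frac{w^2}2,\quad\sw=-\sv=w,\quad\sr=-\frac{w(6+w^2)}{4-2w^2},\quad
\Delta=\frac{w^2/4}{\sa+\sd\sr^2}.
\]
Along it, $\Gamma=w^2/2$ and $\sd\sr=\sa\chi$. Since $\Delta=w^2/4+O(w^4)$, each small $\Delta>0$ gives two equilibria $\Theta(\pm w)$.

To decide their stability we use the exchange-of-stability argument of \cite{CR}. Let $\fz(w)$ be the small eigenvalue at $\Theta(w)$, and $\mathbf l(w)$ its left eigenvector, normalized to have $\sv$-component $1$. Differentiating $\mathcal F_0(\Theta(w),\Delta(w))=0$ gives
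\[
\fz(w)\ \mathbf l\cdot\partial_w\Theta=-\partial_w\Delta\ \ \mathbf l\cdot\partial_\Delta\mathcal F_0 .
\]
Here $\mathbf l\cdot\partial_w\Theta=-1+O(w)$. The field depends on $\Delta$ only through $\chi$, and $\partial_\Delta\chi=\frac32w+O(w^3)$. So $\mathbf l\cdot\partial_\Delta\mathcal F_0=-3w+O(w^2)$. Hence $\fz(w)=-\frac32w^2+O(w^3)<0$. The other four eigenvalues are close to $-1$ or $-2$.

\smallskip\noindent\emph{The remaining coordinates.}
The variables $\zeta_j,\eta_j$ with $j<J$ enter the other equations only quadratically, and $\xi_0,\alpha_0$ do not enter \eqref{core}. So $\Theta(\pm w)$ extend to equilibria $\Theta_\pm$ of $\mathcal F$, at which the linearization is block triangular. The rescaled $\alpha_0$ and $\xi_0$ contribute the eigenvalues $\Gamma/2-\sa<0$ and $-\Gamma<0$.

At $\Theta(w)$ we have $2\Gamma=w^2$, $\sa+\Gamma/2=1$ and $\alpha b/\rho^2=-w(1+w^2)$. The pair $(\zeta_j,\eta_j)$ therefore contributes the eigenvalues $ix\sv+\fz$ and their conjugates, where $x=j/J$ and
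\[
(\fz+w^2)(\fz+1)=ix\,w(1+w^2).
\]
For $x=0$ both roots are negative. A purely imaginary root forces $x=\pm1$. So both roots have negative real part for $0\le x<1$, and $\Theta_\pm$ are linearly stable.

\smallskip\noindent\emph{The free system.}
For small $\Delta>0$, the point $\Theta_0$ is a saddle of \eqref{core} with one unstable direction. By bifurcation from a simple eigenvalue \cite{CR}, $\Theta_0$ and $\Theta(\pm w)$ are the only nearby equilibria. On the one-dimensional centre manifold \cite{Carr}, the two branches of the unstable manifold therefore end at $\Theta(\pm w)$. It follows that every point close enough to $\Theta_0$, and not on its local stable manifold, lies in one of the two basins.

The unstable left eigenvector $\mathbf l$ at $\Theta_0$, with eigenvalue $\fz>0$, satisfies $\mathbf l_\sr=\fz\,\mathbf l_\sv\ne0$. So the $\sr$-axis is transverse to the stable manifold. Hence $(1,1,0,0,\sr_0)$ lies in one of the basins for all small $\sr_0>0$. The values of $\xi_0$ and $\alpha_0$ do not matter, since they solve a triangular linear system whose diagonal coefficients have negative limits.

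Finally, start the free system as in the statement, with $\zeta_J=y+iz$ and $z<0$. Put $\varsigma=\sqrt{-z/2}$. The mean is constant, and
\[
(\alpha,\eta_J)=\phi(t)\big(\cosh\varsigma t,\ i\zeta_J\,\varsigma^{-1}\sinh\varsigma t\big),\qquad\dot\phi=-a\phi .
\]
Here $a=c\,\phi^2\sinh^2\varsigma t$ for a constant $c>0$. Thus $\frac{\dr}{\dr t}\phi^{-2}=2c\sinh^2\varsigma t$, and $a\to\varsigma$. Also
\[
d=\varsigma\tanh\varsigma t,\qquad\rho=\varsigma\coth\varsigma t,\qquad\omega=0,\qquad\sr=-y/z .
\]
So $(\sa,\sd,\sw,\sv,\sr)\to(1,1,0,0,-y/z)$. Basins are open, so we may take for $\mathcal I$ the arc on which $z<0$ and $-y/z$ is small and positive. \qed

\end{document}
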